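\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Characteristic Polynomials and the 1-Resolution Property}
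\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Deshmukh, Hogadi and Mathur: an algebraic
space with the $1$-resolution property is quasi-affine, and an algebraic stack
with this property and with affine stabilizers has a finite flat cover by a
quasi-affine scheme. The proof does not use their Noetherian, normality or
excellence hypotheses. It therefore answers a question of Hall and Rydh for all
quasi-compact and quasi-separated stacks with affine stabilizers at closed points.
\end{abstract}

\maketitle

\section{Introduction}

The resolution property asks that an algebraic stack carry enough vector bundles
to surject onto each of its quasi-coherent sheaves of finite type. On a
quasi-affine scheme, copies of the structure sheaf already suffice. This paper is
about the stacks on which copies of some one vector bundle suffice.

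\begin{definition}
A vector bundle $V$ on an algebraic stack $\sX$ is \emph{special} if for each
quasi-coherent sheaf $F$ of finite type there is a surjection
$V^{\oplus m}\to F$ for some $m$. If such a bundle exists, $\sX$ has the
\emph{$1$-resolution property}.
\end{definition}

The notion comes from the work of Hall and Rydh on perfect complexes, where they
ask whether the evident examples are the only ones.

\begin{question}[{\cite[7.4]{HR}}]\label{q}
Must a stack with the $1$-resolution property have a finite flat cover by a
quasi-affine scheme? Must an algebraic space with this property be quasi-affine?
\end{question}

Deshmukh, Hogadi and Mathur answered this positively for Noetherian,
quasi-excellent, normal stacks with affine stabilizers at closed points
\cite[Theorem 1.3]{DHM}. For integral normal stacks over $\mathbb Q$ they weakened
the finiteness hypotheses to quasi-compact and quasi-separated (qcqs)
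\cite[Theorem 1.5]{DHM}. We know of no later proof or extension; the recent paper
\cite{Ros} applies their results under the original hypotheses. We will prove the
following statement, which contains both theorems.

\begin{theorem}\label{T}
Let $\sX$ be a qcqs algebraic stack with affine stabilizers at closed points.
\begin{enumerate}
\item An algebraic space $\sX$ has the $1$-resolution property if and only if it
is a quasi-affine scheme.
\item In general, $\sX$ has the $1$-resolution property if and only if it has a
finite flat cover by a quasi-affine scheme.
\end{enumerate}
\end{theorem}

The `if' directions are formal, and we recall them in Example \ref{if}. For the
converse we use one general theorem about stacks, on which \cite{DHM} also relies.
It concerns the ordinary resolution property, and is not needed when $\sX$ is a
scheme.

\begin{theorem}[Totaro--Gross; {\cite[Theorem 1.1]{Tot}, \cite[Theorem 1.1]{Gross}}]
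\label{TG}
A qcqs algebraic stack with the resolution property and with affine stabilizers at
closed points is isomorphic to $[Y/\GL_n]$ for some $n$ and some quasi-affine
scheme $Y$.
\end{theorem}

The proof of (1) in \cite{DHM} passes from regular schemes to normal ones, using a
valuative proof of separatedness and Zariski's main theorem. For (2), they show
that the stabilizers are finite by studying $B\mathbb G_m$ and $B\mathbb G_a$,
form the coarse moduli space, descend an ample line bundle to it, and approximate
by a stack of finite type over $\Z$. They then slice a projective bundle, using a
Bertini theorem in families and Moret-Bailly's theorem on integral points.

We keep the idea of slicing a projective bundle, which is due to Kresch and
Vistoli \cite{KV}, and replace the other steps by two elementary lemmas. Lemma
\ref{sections} produces sections of line bundles as coefficients of characteristic
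polynomials of twisted endomorphisms of $V$. It settles the case of schemes at
once. It also shows that on every projective bundle over $\sX$ a power of $\sO(1)$
is globally generated, so that we can slice on the stack itself. Lemma
\ref{hypersurface} writes down the slicing hypersurfaces, with integer
coefficients, by an explicit recursion.

Throughout, a \emph{finite flat cover} is a finite, flat, finitely presented
surjection; finite presentation is automatic over a Noetherian stack. The bundle
$\PP(W)$ parametrizes invertible quotients of $W$. If $s$ is a section of a line
bundle on $\sY$, then $\sY_s$ is the open substack where $s$ does not vanish.

\section{An Example and a Counterexample}

The first example is the easy half of Theorem \ref{T}, and the second explains its
hypothesis on stabilizers. Both are well known; see \cite[Prop.~2.13]{Gross} and
the introduction of \cite{Tot}.

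\begin{example}\label{if}
Let $p:U\to\sX$ be a finite flat cover with $U$ quasi-affine. Then the vector
bundle $p_*\sO_U$ is special. Indeed, let $F$ be quasi-coherent of finite type.
The $p_*\sO_U$-module $\sHom(p_*\sO_U,F)$ equals $p_*F'$ for a quasi-coherent
sheaf $F'$ on $U$. As $F'$ is globally generated and $p$ is affine, $p_*F'$ is a
quotient of a direct sum of copies of $p_*\sO_U$. Evaluation at $1$ maps $p_*F'$
onto $F$, because $\sO_\sX\to p_*\sO_U$ is locally split. Finitely many of the
copies surject onto $F$, since $F$ is of finite type and $\sX$ is quasi-compact.
\end{example}

\begin{example}
Let $E$ be an elliptic curve over a field $k$. Quasi-coherent sheaves on $BE$ are
just $k$-vector spaces, so $\sO_{BE}$ is special. But $BE$ has no finite cover by a
scheme $U$, since the corresponding $E$-torsor over $U$ would be nonempty and
finite over $k$.
\end{example}

\section{Quasi-Affineness for Schemes}

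In this section we construct global sections from a special bundle. We need a
classical fact of linear algebra, \emph{Levitzki's theorem} (\cite{Lev}; see
\cite[Theorem 2.1.7]{RR}): a set of nilpotent endomorphisms of a
finite-dimensional vector space which is closed under composition is strictly
upper triangular in a suitable basis. The sections we use, coefficients of
characteristic polynomials of words in several matrices, are familiar from
invariant theory \cite{Pro,Don}.

\begin{lemma}\label{sections}
Let $\pi:\sY\to\sX$ be a morphism of algebraic stacks, where $\sX$ has the
$1$-resolution property. Let $F$ be a quasi-coherent sheaf of finite type on
$\sX$, let $\lambda:\pi^*F\to L$ be a map to a line bundle on $\sY$, and let
$\sY_\lambda\subset\sY$ be the open substack where $\lambda$ is surjective. Then
for each point $y$ of $\sY_\lambda$ there are $d>0$ and
$s\in\Gamma(\sY,L^{\otimes d})$ with $y\in\sY_s\subset\sY_\lambda$.
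\end{lemma}

\begin{proof}
Let $V$ be special. Choose a surjection
$(\phi_1,\dots,\phi_m):V^{\oplus m}\to V\otimes F$ and put
\[
\psi_i=(1\otimes\lambda)\circ\pi^*\phi_i:\ \pi^*V\longrightarrow\pi^*V\otimes L.
\]
Represent $y$ by a geometric point, and let $M$ be the fiber of $\pi^*V$ there. It
is nonzero, because a sum of copies of $V$ surjects onto $\sO_\sX$. Once the fiber
of $L$ at $y$ is trivialized, the $\psi_i(y)$ are endomorphisms of $M$, and their
images span $M$. So they cannot all be strictly upper triangular in one basis. By
Levitzki's theorem, some product $\psi_{i_1}(y)\cdots\psi_{i_\ell}(y)$ with
$\ell\geq1$ is not nilpotent. This product is the fiber at $y$ of the map
\[
\psi:\pi^*V\longrightarrow\pi^*V\otimes L^{\otimes\ell}
\]
obtained by composing the appropriate twists of $\psi_{i_1},\dots,\psi_{i_\ell}$.
Some non-leading coefficient of the characteristic polynomial of $\psi(y)$ is
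nonzero. In other words, for some $j\geq1$ the section
\[
s=\tr(\wedge^j\psi)\in\Gamma(\sY,L^{\otimes\ell j})
\]
does not vanish at $y$. At a point outside $\sY_\lambda$ all the $\psi_i$ vanish,
and hence so does $s$.
\end{proof}

\begin{corollary}\label{schemes}
Let $\sX$ be a qcqs algebraic stack with the $1$-resolution property, and let
$\pi:U\to\sX$ be a finite morphism from a scheme. Then $U$ is quasi-affine. In
particular, a qcqs scheme with the $1$-resolution property is quasi-affine.
\end{corollary}

\begin{proof}
Let $y\in U$ and let $A$ be an affine open neighborhood of $y$. As $U$ is qcqs,
$U\setminus A$ is the zero set of a quasi-coherent ideal $I$ of finite type
\cite[Tag 01PH]{Stacks}. As $\pi$ is finite, $\pi_*I$ is of finite type and
$\pi^*\pi_*I\to I$ is surjective. Lemma \ref{sections}, applied to
$\pi^*\pi_*I\to\sO_U$, gives $s\in\Gamma(U,\sO_U)$ with $y\in U_s\subset A$. Then
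$U_s=A_s$ is affine. Thus $\sO_U$ is ample, which means that $U$ is quasi-affine
\cite[Tag 01QE]{Stacks}.
\end{proof}

\begin{corollary}\label{semiample}
Let $\sX$ be a qcqs algebraic stack with the $1$-resolution property, and let $W$
be a vector bundle on $\sX$. Then $\sO_{\PP(W)}(d)$ is generated by finitely many
global sections for some $d>0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{sections} to $\pi:\PP(W)\to\sX$ and the tautological surjection
$\pi^*W\to\sO(1)$. By quasi-compactness, finitely many of the resulting sections
have no common zero. Replace them by powers of a common degree.
\end{proof}

\section{Finite Flat Slices}

We now cut a projective bundle down to a finite flat cover of its base. Each cut
has to lower the dimension of all fibers at once. Earlier constructions of such
hypersurfaces estimate the dimension of the space of bad equations; see \cite{KV}
over a field, \cite{GLL} over an affine base, and \cite[\S4]{DHM} over rings of
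integers. We observe instead that it is enough for the hypersurface to contain no
curve of small degree, and we arrange this by using exponents of very different
sizes, in the spirit of Nagata's proof of Noether normalization.

\begin{lemma}\label{hypersurface}
Let $D$ be a positive integer and $T$ a finite set of points of $\PP^N_\Z$. There
is a form $G\in\Z[t_0,\dots,t_N]$ of positive degree such that:
\begin{enumerate}
\item $G$ vanishes at no point of $T$;
\item $h^*G\neq0$ whenever $C$ is a smooth connected projective curve over an
algebraically closed field and $h:C\to\PP^N_\Z$ is a morphism with
$0<\deg h^*\sO(1)\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty and, by specializing, that its points are
closed. Their residue fields are then finite, so there is a $q\geq2$ such that
$u^q=u$ holds identically in each of them. Fix an integer $a>qD$.

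Start with any form $G$ of positive degree satisfying (1); one exists by
homogeneous prime avoidance \cite[Tag 00JS]{Stacks}. We modify it in rounds
$j=0,\dots,N$. In round $j$ we make, for $i=0,\dots,N$ in turn, the replacement
\begin{equation}\label{step}
G\ \longmapsto\ G^a+t_j^{\,m}\bigl((t_i/t_j)^q-t_i/t_j\bigr),
\qquad m=a\deg G.
\end{equation}
Since $m>q$, the second summand is a form of degree $m$ divisible by $t_j$. It
vanishes at every point of $T$, by this divisibility if $t_j$ vanishes there and
by the choice of $q$ otherwise. So (1) is preserved.

We check that the final form satisfies (2). Given $h$, let $j$ be the largest
index with $h^*t_j\neq0$, and consider the rational functions
$u_i=h^*t_i/h^*t_j$ on $C$. By the degree of a rational function we mean the
degree of its divisor of poles, so that constants have degree $0$. We have
$\deg u_i\leq D$. The $u_i$ are not all constant, since $h^*\sO(1)$ has positive
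degree.

During round $j$, the effect of \eqref{step} on the function
$v=h^*G/(h^*t_j)^{\deg G}$ is
\[
v\ \longmapsto\ v^a+u_i^q-u_i.
\]
If the result is constant, then $a\deg v=q\deg u_i\leq qD<a$, so $v$ and $u_i$ are
both constant. Hence $v$ is nonconstant once a nonconstant $u_i$ has been used,
and it stays so for the rest of the round. In particular $h^*G\neq0$ at the end of
round $j$. In a round $j'>j$ we have $h^*t_{j'}=0$, so each replacement merely
raises $h^*G$ to the $a$-th power.
\end{proof}

\begin{proposition}\label{slice}
Let $W$ be a vector bundle of rank $r+1$ on an algebraic stack $\sX$, put
$\sP=\PP(W)$, and suppose that $\sO_\sP(d)$ is generated by finitely many global
sections for some $d>0$. Let $x$ be a geometric point of $\sX$ and
$B\subsetneq\sP_x$ a closed subset of the fiber over $x$. Then there is a closed
substack $\sZ\subset\sP$ such that $\sZ\to\sX$ is a finite flat cover and
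$B\cap\sZ_x=\emptyset$.
\end{proposition}

\begin{proof}
The sections define a morphism $g:\sP\to\PP^N_\Z$ with $g^*\sO(1)=\sO_\sP(d)$. We
construct forms $G_1,\dots,G_r$ of positive degree such that, for $0\leq i\leq r$,
the zero locus $\sZ_i\subset\sP$ of $g^*G_1,\dots,g^*G_i$ satisfies:
\begin{enumerate}
\item[(a)] each geometric fiber of $\sZ_i\to\sX$ is nonempty of pure dimension
$r-i$;
\item[(b)] $\dim(B\cap\sZ_{i,x})<r-i$, where $\dim\emptyset=-1$.
\end{enumerate}
Both hold for $\sZ_0=\sP$. Suppose that they hold for some $i<r$, and put
$e=\prod_{l=1}^i(d\deg G_l)$. Let $G_{i+1}$ be given by Lemma \ref{hypersurface},
with $D=de$ and with $T$ the image in $\PP^N_\Z$ of the set of generic points of
$B\cap\sZ_{i,x}$. Part (1) of the lemma gives (b) for $i+1$.

For (a), let $\Gamma\subset\PP^r_k$ be an irreducible component of any geometric
fiber of $\sZ_i$, with its reduced structure. It has dimension $r-i\geq1$, and
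degree at most $e$ by B\'ezout's theorem. Cutting with general hyperplanes, we find
an integral curve of degree at most $e$ in $\Gamma$. On the normalization of this
curve, $g^*\sO(1)$ has degree between $1$ and $de$. By part (2) of the lemma,
$g^*G_{i+1}$ does not vanish identically on $\Gamma$. It therefore cuts out a
nonempty subset of $\Gamma$ of pure dimension $r-i-1$, which gives (a) for $i+1$.

Take $\sZ=\sZ_r$. By (b), $\sZ_x$ misses $B$. By (a), the projective morphism
$\sZ\to\sX$ is finite and surjective. Over an affine chart of $\sX$ trivializing
$W$, it is locally defined by $r$ equations in affine $r$-space and has
zero-dimensional fibers. Such a relative complete intersection is finitely
presented and flat \cite[Tag 00SW]{Stacks}.
\end{proof}

\section{Quasi-Affine Covers of Stacks}

It remains to assemble the cover. Proposition \ref{slice} gives covers which are
schemes near a chosen point of $\sX$, and we combine finitely many of these by a
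fiber product, as is usual in constructions of finite covers (compare
\cite[16.6]{LMB}).

\begin{proof}[\textbf{Proof of Theorem \ref{T}(2)}]
One direction is Example \ref{if}. Conversely, suppose that $\sX$ has the
$1$-resolution property. By Theorem \ref{TG}, there is a vector bundle $E$ of some
rank $n$ on $\sX$ whose frame bundle $Y$ is a scheme. The frame bundle is open in
the total space of $E^{\oplus n}$, and hence in its projective completion
\[
\sP=\PP\bigl((E^\vee)^{\oplus n}\oplus\sO_\sX\bigr).
\]
By Corollary \ref{semiample}, we may apply Proposition \ref{slice} to $\sP$.

Let $x$ be a geometric point of $\sX$. Since $Y_x$ is nonempty, we can take
$B=\sP_x\setminus Y_x$, and we obtain a finite flat cover $\sZ\subset\sP$ of $\sX$
with $\sZ_x\subset Y_x$. The image of $|\sZ|\setminus|Y|$ in $|\sX|$ is closed and
does not contain $x$. Its complement is an open neighborhood $\sX'$ of $x$ such
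that $\sZ\times_\sX\sX'$ is locally closed in $Y$, and is therefore a scheme.

By quasi-compactness, there are an open covering $\sX^1,\dots,\sX^c$ of $\sX$ and
finite flat covers $\sZ^1,\dots,\sZ^c$ of $\sX$ such that each
$\sZ^i\times_\sX\sX^i$ is a scheme. Then
\[
U=\sZ^1\times_\sX\cdots\times_\sX\sZ^c
\]
is a finite flat cover of $\sX$. Its open substack $U\times_\sX\sX^i$ is finite
over $\sZ^i\times_\sX\sX^i$, and so is a scheme. These open substacks cover $U$.
Hence $U$ is a scheme, and it is quasi-affine by Corollary \ref{schemes}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T}(1)}]
On a quasi-affine scheme the structure sheaf is special. Conversely, let $\sX$ be
an algebraic space with the $1$-resolution property, and let $U\to\sX$ be the
cover given by (2). Then $\sX$ is the quotient of $U$ by the finite locally free
equivalence relation $U\times_\sX U$. Such a quotient is a scheme provided that
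each equivalence class lies in an affine open \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}.
This holds here, because every finite subset of a quasi-affine scheme lies in an
affine open. So $\sX$ is a scheme, and it is quasi-affine by Corollary
\ref{schemes}.
\end{proof}

\end{document}
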